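\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\overline{m}}
\newcommand{\um}{\underline{m}}
\newcommand{\ulam}{\underline{\lambda}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The survival dichotomy for (non)local Neumann problems]{A short proof of the survival dichotomy\\ for (non)local logistic equations\\ with Neumann conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

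\begin{abstract}
We study the optimal survival threshold of a population that disperses
according to $-\alpha\Delta+\beta(-\Delta)^s$ in a closed habitat which is
hostile on average.

Dipierro, Proietti Lippi and Valdinoci determined when this threshold tends
to zero as one of the two pointwise bounds on the resource is removed. This
happens in every dimension $n\ge2$, while for $n=1$ it happens exactly when
$\alpha=0$ and $s\le1/2$.

We give a short, self-contained proof of the whole classification. All the
favorable cases follow from one scaling argument, in which no singular
integral is computed. All the unfavorable cases follow by summing a geometric
series and completing a square.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a species that lives in a habitat $\Omega$, moves by a combination
of Brownian motion and long jumps, and grows at a rate $m$ which is positive
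in some places and negative in others. If $m$ has negative average, survival
depends on how the resource is arranged. The question treated here is whether
a good arrangement exists once very rich, or very harmful, spots are allowed.
\medskip

The setting is that of Dipierro, Proietti Lippi and Valdinoci~\cite{DPV}. Let
$\Omega\subset\R^n$ be a bounded open set of class $C^1$ (in particular, it
has finitely many components). Let $s\in(0,1)$ and $\alpha,\beta\ge0$ with
$\alpha+\beta>0$, and suppose that $\Omega$ is connected if $\beta=0$. The
density $u$ of the population solves
\begin{equation}\label{logistic}
-\alpha\Delta u+\beta(-\Delta)^su=(m-\mu u)u+\tau\,J\star u
\qquad\text{in }\Omega,
\end{equation}
where $\mu\ge\underline\mu>0$ is a measurable function, $\tau\ge0$ is a
constant, $J$ is an even probability density on $\R^n$, and
$J\star u(x):=\int_\Omega J(x-y)u(y)\,dy$. The equation comes with the
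\emph{$(\alpha,\beta)$-Neumann conditions}: $\partial_\nu u=0$ on
$\partial\Omega$ if $\alpha>0$, and the exterior condition of~\cite{DRV},
\[
\int_\Omega\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy=0
\qquad\text{for }x\in\R^n\setminus\overline\Omega,
\]
if $\beta>0$. Everything is understood in the weak sense, see
Section~\ref{sec:setting}.

When $\int_\Omega m<0$ and $m^+\not\equiv0$, the relevant quantity is the
least positive eigenvalue $\lambda_1(m)$ of
\begin{equation}\label{eigen}
-\alpha\Delta u+\beta(-\Delta)^su=\lambda mu\quad\text{in }\Omega,
\qquad\text{with $(\alpha,\beta)$-Neumann conditions.}
\end{equation}
Small values of $\lambda_1(m)$ favor survival (see Appendix~\ref{app}). For
$\om,\um>0$ and $m_0\in(-\um,0)$, one therefore sets
\begin{align*}
\M(\om,\um,m_0)&:=\Big\{m\in L^\infty(\Omega):\ -\um\le m\le\om,\quad
\int_\Omega m=m_0|\Omega|,\quad m^+\not\equiv0\Big\},\\
\ulam(\om,\um,m_0)&:=\inf\big\{\lambda_1(m):\ m\in\M(\om,\um,m_0)\big\}.
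\end{align*}
For the Laplacian, this optimization problem goes back to~\cite{CC} under
Dirichlet conditions and to~\cite{LY} under Neumann conditions.
See~\cite{MPV} for the limit of small favorable regions, \cite{PV} for the
spectral fractional Laplacian, and~\cite{ADV} for a recent logistic model
with operators of order near zero.
\medskip

The main result of~\cite{DPV} classifies the behavior of $\ulam$ when one of
the bounds $\om$, $\um$ diverges. To state it in one piece, we let $2\sigma$
be the order of the operator, that is
\[
\sigma:=1\quad\text{if }\alpha>0,\qquad\qquad\sigma:=s\quad\text{if }\alpha=0.
\]

\begin{theorem}\label{main}
Let $\om,\um>0$ and $m_0\in(-\um,0)$.
\begin{enumerate}
\item[(i)] If $n\ge2\sigma$, then
\begin{equation}\label{limits}
\lim_{t\nearrow+\infty}\ulam(t,\um,m_0)=0
\qquad\text{and}\qquad
\lim_{t\nearrow+\infty}\ulam(\om,t,m_0)=0.
\end{equation}
\item[(ii)] If $n<2\sigma$, there is $c=c(\Omega,\alpha,\beta,s)>0$ such that
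\begin{equation}\label{lower}
\ulam(\om,\um,m_0)\ge\frac{c\,|m_0|}{\theta\,(\theta+|m_0|)},
\qquad\text{where }\theta:=\min\{\om,\um\}.
\end{equation}
In particular,
\begin{equation}\label{three}
\inf_{t>0}\ulam(t,\um,m_0)>0,\qquad
\inf_{t>-m_0}\ulam(\om,t,m_0)>0,\qquad
\lim_{t\searrow0}\ulam(t,\um,m_0)=+\infty.
\end{equation}
\end{enumerate}
\end{theorem}

Theorem~\ref{main} contains every assertion of Theorems~1.7--1.10
of~\cite{DPV}, including the critical exponents and disconnected habitats.
Table~\ref{tab} gives the correspondence.

\begin{table}[h!]
\centering
\begin{tabular}{l|c|c}
 & \textbf{In \cite{DPV}} & \textbf{Here}\\ \hline
$n\ge2$ & Theorems 1.7, 1.8 & (i)\\
$n=1$, $\alpha=0$, $s\le1/2$ & Theorem 1.10 & (i)\\
$n=1$, $\alpha=0$, $s>1/2$ & Theorem 1.10 & (ii)\\
$n=1$, $\alpha>0$ & Theorem 1.9 & (ii)
\end{tabular}
\vskip0.3cm
\caption{\em The regimes covered by Theorem~\ref{main}.}\label{tab}
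\end{table}

Our contribution is the proof. The only earlier one that we know is that
of~\cite{DPV}. There, (i) is proved separately for $n\ge3$, $n=2$ and $n=1$,
with power or logarithmic profiles whose Gagliardo seminorms are estimated
region by region. We keep the two-valued resources of~\cite{DPV}, but choose
the test function first and fit the resource to it afterwards. Then we only
need some function of small norm that equals $1$ on some ball, and an average
of rescalings of any cutoff will do.

For (ii), the argument of~\cite{DPV} reduces to bang-bang resources, uses the
sign and the boundedness of the first eigenfunction (established
in~\cite{DPVlin}), and compares its supremum and infimum through two
different nonhomogeneous estimates. We retain the idea of that comparison,
but apply it to an arbitrary test function. One completed square then
replaces both the reduction and the information on the eigenfunction.

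The two auxiliary facts that we use are classical, and we prove both.
Lemma~\ref{lem:cutoff} says that points have zero $H^\sigma$-capacity when
$n\ge2\sigma$ (see~\cite{AH}), and its proof is the averaging argument of
Banach and Saks~\cite{BS}. Lemma~\ref{lem:osc} is a form of Morrey's
inequality, proved by Campanato's telescoping of averages~\cite{Ca}. For the
Laplacian, a similar dependence on the dimension is known from Lyapunov
inequalities, see~\cite{CMV, dNP}.
\medskip

The remaining results of~\cite{DPV} on $\lambda_1$ (Theorem~1.5,
Corollary~1.6 and Theorem~1.11 there) also have brief proofs.

\begin{theorem}\label{second}
Let $\om,\um>0$ and $m_0\in(-\um,0)$.
\begin{enumerate}
\item[(i)] If $\frac{\um+m_0}{\um+\om}\ge d_0>0$, then
$\ulam(\om,\um,m_0)\le C/\om$, with $C=C(\Omega,\alpha,\beta,s,d_0)$. In
particular, $\ulam(t,t,m_0)\to0$ as $t\nearrow+\infty$.
\item[(ii)] If $m_k\in\M(\om,\um,m_0)$ converges weakly$^*$ in
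$L^\infty(\Omega)$ to the constant $m_0$, then $\lambda_1(m_k)\to+\infty$. In
particular, for $\Lambda>-4m_0$, the eigenvalue $\lambda_1$ is unbounded on
the set of $m\in\M(2\Lambda,2\Lambda,m_0)$ with $\inf m\le-\Lambda/2$ and
$\sup m\ge\Lambda/2$.
\end{enumerate}
\end{theorem}

For the Laplacian, the weak$^*$ continuity behind Theorem~\ref{second}(ii) is
known, see~\cite{CC, AC}.
\medskip

Section~\ref{sec:setting} fixes the notation and derives the Rayleigh formula
for $\lambda_1$, and Section~\ref{sec:main} proves Theorem~\ref{main}. These
two sections do not depend on what follows them. Theorem~\ref{second} is
proved in Section~\ref{sec:second}. Appendix~\ref{app} recovers the existence
and survival criteria that connect $\lambda_1$ with~\eqref{logistic}.

\section{Functional setting and the Rayleigh formula}\label{sec:setting}

Let $\Q:=\R^{2n}\setminus(\R^n\setminus\Omega)^2$ and
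\[
\langle u,v\rangle:=\alpha\int_\Omega\nabla u\cdot\nabla v\,dx
+\frac\beta2\iint_\Q\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy,
\]
where a term with zero coefficient is omitted. We write\footnote{Our $[u]^2$
is twice the quantity so denoted in~\cite{DPV}. This factor plays no role in
Theorems~\ref{main} and~\ref{second}.} $[u]^2:=\langle u,u\rangle$ and
$\|u\|^2:=\|u\|_{L^2(\Omega)}^2+[u]^2$. The energy space $X$ consists of the
functions with $\|u\|<+\infty$, defined on $\R^n$ if $\beta>0$ and on
$\Omega$ if $\beta=0$. A number $\lambda$ is an eigenvalue of~\eqref{eigen}
if some $u\in X\setminus\{0\}$ satisfies
\[
\langle u,v\rangle=\lambda\int_\Omega muv\qquad\text{for all }v\in X.
\]
We denote by $u_E$ the average of $u$ over $E$. Unless otherwise stated,
constants $C$ depend only on $\Omega$, $\alpha$, $\beta$ and $s$.

We use the following standard facts. The space $X$ is a Hilbert space
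(see~\cite[Proposition~3.1]{DRV} for the nonlocal part). The restriction map
$X\to L^2(\Omega)$ is compact, by Rellich's theorem and its fractional
version~\cite[Theorems~5.4 and~7.1]{DNPV}. Since $H^1(\R^n)$ embeds
continuously in $H^s(\R^n)$, we have
\begin{equation}\label{embed}
\|u\|\le C\|u\|_{H^\sigma(\R^n)}.
\end{equation}

If $\beta>0$, bounding the kernel from below gives, for every measurable
$E\subset\Omega$,
\begin{equation}\label{kernel}
\iint_{E\times E}|u(x)-u(y)|^2\,dx\,dy
\le\frac2\beta\,(\operatorname{diam}E)^{n+2s}\,[u]^2.
\end{equation}
The choice $E=\Omega$ yields
\begin{equation}\label{poincare}
\|u-u_\Omega\|_{L^2(\Omega)}\le C[u].
\end{equation}
If $\beta=0$, then \eqref{poincare} is the usual Poincar\'e inequality on a
connected domain.

The next lemma is well known, see~\cite{BL} for the Laplacian
and~\cite{DPVlin} for the mixed operator. We include a proof, so that no
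spectral theory has to be quoted.

\begin{lem}\label{lem:rayleigh}
Let $m\in\M(\om,\um,m_0)$. There is $K=K(\Omega,\alpha,\beta,s,\om,\um,m_0)$
such that
\begin{equation}\label{coercive}
\|u\|\le K[u]\qquad\text{for all $u\in X$ with }\int_\Omega mu^2\ge0.
\end{equation}
Moreover, \eqref{eigen} has a least positive eigenvalue, and
\begin{equation}\label{rayleigh}
\lambda_1(m)=\min\left\{\frac{[u]^2}{\int_\Omega mu^2}:\ u\in X,\
\int_\Omega mu^2>0\right\}.
\end{equation}
\end{lem}

\begin{proof}
Let $u$ be as in~\eqref{coercive}. Writing $u=u_\Omega+(u-u_\Omega)$ and
using~\eqref{poincare}, we get
\[
0\le\int_\Omega mu^2\le m_0|\Omega|\,u_\Omega^2
+C(\om+\um)\big(|u_\Omega|\,[u]+[u]^2\big).
\]
As $m_0<0$, this bounds $|u_\Omega|$ by a multiple of $[u]$, and
\eqref{coercive} follows from~\eqref{poincare}.

The set $\{u\in X:\int_\Omega mu^2=1\}$ is nonempty, because $m^+\not\equiv0$
and $C^\infty_0(\Omega)$ is dense in $L^2(\Omega)$. It is weakly sequentially
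closed, by compactness. By~\eqref{coercive}, $[u]^2$ attains on it a minimum
$\lambda>0$, say at $e$. The quotient in~\eqref{rayleigh} is stationary at
$e$, so $\lambda$ is an eigenvalue. If $u$ is an eigenfunction with
eigenvalue $\lambda'>0$, then $[u]^2=\lambda'\int_\Omega mu^2$. Both sides
are positive by~\eqref{coercive}, whence $\lambda'\ge\lambda$.
\end{proof}

\section{Optimal resources and proof of Theorem~\ref{main}}\label{sec:main}

Shrinking a function by a factor $k$ multiplies its squared
$H^\sigma(\R^n)$-seminorm by $k^{2\sigma-n}$. The two parts of
Theorem~\ref{main} reflect the sign of this exponent. We begin with the case
in which shrinking does not increase the energy.

\begin{lem}\label{lem:cutoff}
Let $n\ge2\sigma$ and $\ve>0$. Then there are a ball $B\subset\Omega$ and
$\varphi\in C^\infty_0(\Omega)$ such that $\varphi=1$ in $B$ and
$\|\varphi\|\le\ve$.
\end{lem}

\begin{proof}
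After a translation, $\Omega$ contains a ball $B_r$ centered at the origin.
Fix $\eta\in C^\infty_0(B_r)$ equal to $1$ near the origin, and let
$\eta_k(x):=\eta(kx)$ for integers $k\ge1$. Since $k^{2\sigma-n}\le1$, the
sequence $\eta_k$ is bounded in the Hilbert space $H:=H^\sigma(\R^n)$, say
$\|\eta_k\|_H^2\le A$. It tends to zero in $L^2(\R^n)$, hence weakly in $H$.

Given $\ell\ge1$, we can therefore choose $k_1<\dots<k_\ell$, one after the
other, so that $|(\eta_{k_i},\eta_{k_j})_H|\le1/\ell$ for $i\ne j$. The
average $\varphi:=(\eta_{k_1}+\dots+\eta_{k_\ell})/\ell$ equals $1$ near the
origin, and
\[
\|\varphi\|_H^2\le\frac1{\ell^2}\Big(\ell A+\frac{\ell^2}{\ell}\Big)
=\frac{A+1}{\ell}.
\]
By~\eqref{embed}, it suffices to take $\ell$ large.
\end{proof}

We now make $B$ a rich spot and test with $\varphi$, or a harmful spot and
test with $1-\varphi$.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
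Fix a small $\ve>0$, take $B$ and $\varphi$ from Lemma~\ref{lem:cutoff}, and
define
\[
m_1:=-\um+(\um+m_0)\frac{|\Omega|}{|B|}\,\chi_B,
\qquad
m_2:=\om-(\om-m_0)\frac{|\Omega|}{|B|}\,\chi_B.
\]
Both functions have average $m_0$. Since $\varphi=1$ in $B$ and
$\|\varphi\|_{L^2(\Omega)}\le\ve$,
\begin{align*}
\int_\Omega m_1\varphi^2&\ge(\um+m_0)|\Omega|-\um\,\ve^2>0,\\
\int_\Omega m_2(1-\varphi)^2&=\om\int_\Omega(1-\varphi)^2
\ge\om\,\big(|\Omega|^{1/2}-\ve\big)^2>0.
\end{align*}
In particular $m_1^+,m_2^+\not\equiv0$. Thus $m_1\in\M(t,\um,m_0)$ and
$m_2\in\M(\om,t,m_0)$ for all large $t$. For these $t$,
formula~\eqref{rayleigh} and $[1-\varphi]=[\varphi]\le\ve$ give
\[
\ulam(t,\um,m_0)\le\frac{\ve^2}{(\um+m_0)|\Omega|-\um\,\ve^2},
\qquad
\ulam(\om,t,m_0)\le\frac{\ve^2}{\om\,(|\Omega|^{1/2}-\ve)^2}.
\]
Letting first $t\nearrow+\infty$ and then $\ve\searrow0$, we
obtain~\eqref{limits}.
\end{proof}

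When $n<2\sigma$, that is $n=1$ and $\sigma>1/2$, the energy controls the
oscillation.

\begin{lem}\label{lem:osc}
Let $n<2\sigma$. There is $C_0=C_0(\Omega,\alpha,\beta,s)>0$ such that every
$u\in X$ satisfies $|u(x)-u(y)|\le C_0[u]$ for a.e.\ $x,y\in\Omega$.
\end{lem}

\begin{proof}
For intervals $I,I'\subset\Omega$, Jensen's inequality gives
\begin{equation}\label{jensen}
|u_I-u_{I'}|^2\le\frac1{|I|\,|I'|}\iint_{I\times I'}|u(x)-u(y)|^2\,dx\,dy.
\end{equation}
If $I'$ is one of the halves of $I$, the right side is at most
$C|I|^{2\sigma-1}[u]^2$. For $\alpha=0$ this follows from~\eqref{kernel} with
$E=I$, and for $\alpha>0$ from $|u(x)-u(y)|^2\le|I|\int_I|u'|^2$.

Let $I$ be a component of $\Omega$ and $x\in I$ a Lebesgue point of $u$.
Bisecting $I$ repeatedly towards $x$, we find
\[
|u(x)-u_I|\le C\sum_{j\ge0}\big(2^{-j}|I|\big)^{\sigma-1/2}\,[u]\le C[u].
\]
If $I'$ is another component, then $\beta>0$, and $|u_I-u_{I'}|\le C[u]$
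by~\eqref{jensen} and~\eqref{kernel} with $E=\Omega$. There are finitely many
components, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $m\in\M(\om,\um,m_0)$, $P:=\int_\Omega m^+$ and $N:=\int_\Omega m^-$.
Then $N-P=|m_0|\,|\Omega|$. Also $P\le\om|\Omega|$ and $P<N\le\um|\Omega|$,
so that $P\le\theta|\Omega|$ and $N\le(\theta+|m_0|)|\Omega|$.

Given $u\in X$, set $a:=\operatorname{ess\,inf}_\Omega|u|$ and $d:=C_0[u]$.
By Lemma~\ref{lem:osc}, $a\le|u|\le a+d$ a.e.\ in $\Omega$. Hence
\begin{align*}
\int_\Omega mu^2\le P(a+d)^2-Na^2
&=\frac{PN}{N-P}\,d^2-(N-P)\Big(a-\frac{Pd}{N-P}\Big)^2\\
&\le\frac{\theta\,(\theta+|m_0|)}{|m_0|}\,|\Omega|\,C_0^2\,[u]^2.
\end{align*}
By~\eqref{rayleigh}, this proves~\eqref{lower} with $c:=1/(C_0^2|\Omega|)$.
The right side of~\eqref{lower} is decreasing in $\theta$ and diverges as
$\theta\searrow0$, which gives~\eqref{three}.
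\end{proof}

\section{Good and bad arrangements and proof of
Theorem~\ref{second}}\label{sec:second}

\begin{proof}[Proof of Theorem~\ref{second}(i)]
As in~\cite{DPV}, we test with a function supported in the favorable region.
Fix a ball $B\subset\Omega$ with $|B|\le d_0|\Omega|$ (note that $d_0<1$) and
a nonzero $v\in C_0^\infty(B)$. Let $m:=\om$ in $B$ and $m:=b$ in
$\Omega\setminus B$, where the constant $b<0$ is chosen so that $m$ has
average $m_0$. The inequality $b\ge-\um$ is equivalent to
$(\um+\om)|B|\le(\um+m_0)|\Omega|$, which holds by assumption. So
$m\in\M(\om,\um,m_0)$, and $\lambda_1(m)\le[v]^2/(\om\int_Bv^2)$
by~\eqref{rayleigh}. When $\om=\um=t$ is large, we may take $d_0=1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}(ii)]
Suppose that $\lambda_1(m_k)$ is bounded along a subsequence. Choose
$e_k\in X$ with $\int_\Omega m_ke_k^2=1$ and $[e_k]^2=\lambda_1(m_k)$.
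By~\eqref{coercive} and compactness, a further subsequence of $e_k$ converges
in $L^2(\Omega)$ to some $e$. Then $e_k^2\to e^2$ in $L^1(\Omega)$, and we
reach the contradiction
\[
1=\int_\Omega m_ke_k^2\longrightarrow m_0\int_\Omega e^2\le0.
\]
For the last assertion, take $m_k:=m_0+\Lambda(\chi_{D_k}-\chi_{D_k'})$ for
large $k$, where $D_k,D_k'\subset\Omega$ are disjoint balls of radius $1/k$.
\end{proof}

\appendix

\section{Existence and survival for the logistic equation}\label{app}

For completeness, we derive the criteria of \cite[Theorems~1.1, 1.2
and~1.4]{DPV}. We follow the variational scheme used there, but need neither
the minimal extension of a function outside $\Omega$ nor the boundedness of
eigenfunctions.

Assume that $m\in L^q(\Omega)$ for some $q>\max\{1,n/(2\sigma)\}$, and that
$g:=\frac23|m+\tau|^3\mu^{-2}$ belongs to $L^1(\Omega)$. Both conditions
follow from the hypotheses of~\cite{DPV}. By the Sobolev embedding of $X$
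into $L^{2q/(q-1)}(\Omega)$ (see~\cite{DNPV}; the exponent is $2$ if
$q=\infty$) and Young's inequality
$\|J\star u\|_{L^2(\Omega)}\le\|u\|_{L^2(\Omega)}$, the symmetric form
\[
\BB(u,v):=\langle u,v\rangle-\int_\Omega(mu+\tau J\star u)\,v
\]
is continuous on $X$. The energy is
$\E(u):=\frac12\BB(u,u)+\frac13\int_\Omega\mu|u|^3\in\R\cup\{+\infty\}$, and
$u\in X$ is a solution of~\eqref{logistic} if, for all $v\in X$,
\begin{equation}\label{weak}
\BB(u,v)+\int_\Omega\mu u^2v=0.
\end{equation}

\begin{theorem}\label{exist}
The energy $\E$ has a minimizer $u\ge0$ in $X$. It satisfies~\eqref{weak} for
all $v\in X$ of finite energy, and for all $v\in X$ if $\mu\in L^1(\Omega)$.
Moreover:
\begin{enumerate}
\item[(i)] if $m\le-\tau$, zero is the only nonnegative solution, and if
$m\equiv0$ and $\tau=0$, it is the only solution;
\item[(ii)] if $\mu\in L^1(\Omega)$ and $\BB(w,w)<0$ for some $w\in X$, then
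$u\not\equiv0$.
\end{enumerate}
\end{theorem}

With $w=1$, the condition in (ii) reads $\int_\Omega(m+\tau J\star1)>0$. With
$w=e$, a first eigenfunction normalized by $\int_\Omega me^2=1$, it reads
$\lambda_1-1<\tau\int_\Omega(J\star e)\,e$. These are the two survival
criteria of~\cite{DPV}. The restrictions on the test functions and on the
sign in Theorem~\ref{exist} are not spelled out there, but they are
needed.\footnote{For the sign, $u\equiv-1$ is a solution when $m\equiv-1$,
$\mu\equiv1$ and $\tau=0$. For the test functions, take $\Omega=(-1,1)$,
$\alpha=1$, $\beta=\tau=0$, $\mu=1/|x|$ and $m$ a large constant. A small
bump supported away from $0$ has negative energy, so a minimizer $u\ge0$ is
nontrivial, and finite energy forces $u(0)=0$. If \eqref{weak} held for all
$v\in X$, then $u$ would be $C^1$ with $u'(0)=0$, and would solve
$u''=(u/|x|-m)u$, a linear equation with bounded coefficient. This would give
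$u\equiv0$.}

\begin{proof}[Proof of Theorem~\ref{exist}]
From $\frac12(m+\tau)u^2\le\frac16\mu|u|^3+g$ we get
\[
\E(u)\ge\frac12[u]^2+\frac16\int_\Omega\mu|u|^3-\int_\Omega g.
\]
Hence a minimizing sequence $u_k$ is bounded in $X$, and a subsequence
converges to some $u$ weakly in $X$, strongly in $L^2(\Omega)$ and a.e.\ in
$\Omega$. Fatou's lemma applies to
$\frac13\mu|u_k|^3-\frac12(m+\tau)u_k^2\ge-g$. The rest of the energy,
$\frac12[u_k]^2+\frac\tau2\int_\Omega u_k(u_k-J\star u_k)$, is lower
semicontinuous under this convergence. So $u$ is a minimizer, and we may take
$u\ge0$ because $\E(|u|)\le\E(u)$. Differentiating $\E(u+tv)$ at $t=0$
gives~\eqref{weak} whenever $\int_\Omega\mu|v|^3<+\infty$.

For $v\in X$, the truncations $v_k:=\max\{-k,\min\{v,k\}\}$ converge to $v$
in $X$ by dominated convergence. If $\mu\in L^1(\Omega)$, they have finite
energy. Then \eqref{weak} extends to all $v\ge0$ by monotone convergence, and
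to all $v=v^+-v^-$ by linearity.

For (i), test~\eqref{weak} with the solution itself in the first case, noting
that $\BB(v,v)\ge[v]^2$ when $m\le-\tau$. In the second case, testing with
$1$ shows that the solution vanishes in $\Omega$, and then testing with the
solution shows that its norm is zero.

For (ii), after a truncation we may assume that $w$ is bounded. Then
$\E(tw)=\frac{t^2}2\BB(w,w)+O(t^3)<0=\E(0)$ for small $t>0$.
\end{proof}

\end{document}
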